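\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Rig}{\mathrm{Rig}}

\begin{document}
\title{How many colors do larger matchings save?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohoata, Sauermann and Zakharov proved that, for fixed $r\ge3$, the number of matchings of size $t$ needed to force a rainbow matching of size $t$ in an $r$-uniform hypergraph has order $t^r$. If the given matchings have size $rt$, then $t$ of them suffice. We study the whole range in between and show that for matchings of size $\alpha t$ the answer is $t^{r-\Theta(\alpha)}$, where the implied constants are absolute. More precisely, for $1\le j<r$ and large $n$, the size of the rainbow matching guaranteed by $n^{r-j}$ matchings of size $n$ is $\Theta(n/j)$. The upper bound on the number of colors holds in every $r$-uniform hypergraph, and the constructions are $r$-partite.
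\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph, possibly with repeated edges. It is \emph{$r$-partite} if its vertices can be split into $r$ parts so that each edge has one vertex in each part. Given matchings $M_1,\dots,M_N$, we think of $M_c$ as the edges of \emph{color} $c$. A \emph{rainbow matching} consists of pairwise disjoint edges taken from distinct $M_c$.

Let $F(r,t)$ be the largest number of matchings of size $t$ in an $r$-graph with no rainbow matching of size $t$, and let $f(r,t)$ be the same quantity for $r$-partite $r$-graphs. The problem of estimating these functions is due to Aharoni and Berger~\cite{AB}, and Alon~\cite{Alon} related it to zero-sum sequences. Glebov, Sudakov and Szab\'o~\cite{GSS} proved that $F(r,t)=O(t^{2r+1})$ for fixed $r$. They conjectured that $f(r,t)$ is linear in $t$, and asked at least for a polynomial bound whose degree does not depend on $r$. Munh\'a Correia, Sudakov and Tomon~\cite{CST} lowered the exponent to $r+1$. Pohoata, Sauermann and Zakharov~\cite{PSZ} then refuted the conjecture by showing that
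\begin{equation}\label{eq:psz}
(t/3r)^r\le f(r,t)\le F(r,t)\le (tr+t)^r\qquad (r\ge3,\ t\ge3r).
\end{equation}
Their upper bound holds for all $r,t\ge2$.

The construction behind \eqref{eq:psz} is delicate. It consists of perfect matchings, and its union has a rainbow matching missing only a bounded number of edges. It is natural to hope that a little room removes the obstruction. For graphs, $n$ matchings of size $n$ do have a rainbow matching of size $n-o(n)$, by a theorem of Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS}. The corresponding hypergraph problem was raised by Aharoni, Charbit and Howard~\cite{ACH}. Bowtell, Freschi, Kronenberg and Yan~\cite{BFKY} proved that $n$ matchings of size $n$ in an $r$-graph guarantee a rainbow matching of size $2n/(r+1)-O_r(1)$. For $r\ge3$ they gave examples with no rainbow matching larger than $n-\Omega_r(n^{1-1/r})$, and they made the following conjecture.

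\begin{conjecture}[\cite{BFKY}]\label{conj}
For every fixed $r$, any $n$ matchings of size $n$ in an $r$-graph have a rainbow matching of size $n-o(n)$.
\end{conjecture}

In this paper we consider both questions together. For $\alpha\ge1$, define $F^\alpha(r,t)$ and $f^\alpha(r,t)$ like $F(r,t)$ and $f(r,t)$, but with the given matchings of size $\lceil\alpha t\rceil$. The rainbow matching should still have size $t$. At $\alpha=1$ we have \eqref{eq:psz}, and at $\alpha=r$ the greedy algorithm shows that $t$ colors suffice. Conjecture~\ref{conj} predicts that the exponent falls from $r$ to $1$ as soon as $\alpha>1$. We show that instead the loss in the exponent is linear in $\alpha$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every integer $r\ge2$, every $1\le\alpha\le r$ and all sufficiently large $t$,
\[
t^{\,r-C\alpha}\le f^\alpha(r,t)\le F^\alpha(r,t)\le K\,t^{\,r-\alpha+2},
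\]
where $K$ depends only on $r$ and $\alpha$.
\end{theorem}

Thus making the matchings a hundred times larger saves only a bounded power of $t$, however large $r$ is. Even for $\alpha=r/2C$ one needs $t^{r/2}$ colors. Theorem~\ref{thm:main} follows from two statements about matchings of size $n$.

\begin{theorem}\label{thm:upper}
For all integers $1\le j<r$ and every $\eps>0$ there is $K$ such that any $N\ge Kn^{r-j}$ matchings of size $n$ in an $r$-graph have a rainbow matching of size at least $\left(\frac1{j+1}-\eps\right)n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ such that for all integers $1\le j<r$ and all sufficiently large $n$, some $r$-partite $r$-graph contains $n^{r-j}$ matchings of size $n$ with no rainbow matching larger than $C_0n/j$.
\end{theorem}

So $n^{r-j}$ colors guarantee a rainbow matching of size $\Theta(n/j)$. To get the lower estimate with exactly $n^{r-j}$ colors, use Theorem~\ref{thm:upper} with $j+1$ in place of $j$, or the greedy algorithm if $j=r-1$. The case $j=r-1$ of Theorem~\ref{thm:lower} disproves Conjecture~\ref{conj} for all large $r$. Our constant $C_0$ is large, and the lower bounds give no information for small $r$.

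To deduce the upper bound in Theorem~\ref{thm:main}, use \eqref{eq:psz} if $\alpha\le2$. Otherwise apply Theorem~\ref{thm:upper} with $n=\lceil\alpha t\rceil$ and $j=\lceil\alpha\rceil-2$, noting that $j+1<\alpha$. For the lower bound take $j=\lceil 2C_0\alpha\rceil+1$ and $C$ such that $C\alpha\ge j$. If $j<r$, apply Theorem~\ref{thm:lower} with $n=\lceil\alpha t\rceil$. If $j\ge r$, the bound is trivial.

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} is proved in Sections~\ref{sec:rigid} and~\ref{sec:lower}. In our construction, $O(j)$ vertices of each edge force every large matching to behave locally like one of a few colors. Each of the remaining vertices then multiplies the number of colors by almost $n$.

\medskip\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$ and use $u\cdot v$ for the dot product. A \emph{fractional matching} is a nonnegative weighting of the edges such that the \emph{load} of each vertex, that is, the total weight of the edges containing it, is at most $1$. Logarithms are natural.

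\section{Upper bound for the general case}\label{sec:upper}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every $k$ and $\eps>0$ there is $\eta>0$ with the following property. Let $y$ be a fractional matching in a hypergraph whose edges have between $2$ and $k$ vertices. If the edges containing any two given vertices have total weight at most $\eta$, then there is a matching of size at least $(1-\eps)\sum_ey(e)$.
\end{theorem}

Fix $1\le j<r$ and matchings $M_1,\dots,M_N$ of size $n$. In this section an \emph{edge} comes with its color, so there are $Nn$ edges. Give each of them weight $1/N$. The weight $w(S)$ of a vertex set $S$ is the total weight of the edges containing $S$. Each vertex has weight at most $1$.

For $0<\delta<1$, let $H$ be the graph formed by the pairs of weight at least $\delta$, and let $W$ be the set of vertices covered by these pairs. Then $H$ has maximum degree at most $r/\delta$, and $|W|\le rn/\delta$. The \emph{clusters} of an edge are the components of the graph that $H$ induces on it, where each vertex outside $W$ is a cluster by itself. An edge is \emph{large} if one of its clusters has more than $j$ vertices, and \emph{small} otherwise.

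There are few ways to choose a big cluster, so large edges can be treated as if the uniformity were $r-j$. We do this by replacing edges through cores, as in \cite{GSS,PSZ}.

\begin{lemma}\label{lem:large}
Suppose that the large edges have weight $\theta n$. If $N\ge Kn^{r-j}$, with $K$ sufficiently large in terms of $r,\delta,\eps$, then there is a rainbow matching of size at least $(\theta-\eps)n$.
\end{lemma}

\begin{proof}
Call an edge $e$ \emph{replaceable} if, for every set $U$ of at most $rn$ vertices disjoint from $e$ and every set of at most $n$ forbidden colors, some edge disjoint from $U$ has a color that is not forbidden. Let $d(S)$ count the non-replaceable edges containing $S$, and put $\lambda=(r+1)n$.

We claim that $d(B)\le\lambda^{r-j}$ whenever $|B|=j+1$. Otherwise take a maximal $S\supseteq B$ with $d(S)>\lambda^{r+1-|S|}$, and a non-replaceable edge $e\supseteq S$. Consider $U$ and forbidden colors as above. By maximality, at most $rn\lambda^{r-|S|}$ of the edges counted by $d(S)$ meet $U$. At most $n$ of them have a forbidden color. Since $rn\lambda^{r-|S|}+n<d(S)$, the edge $e$ is replaceable, a contradiction.

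Every large edge contains a connected $(j+1)$-set of $H$, and there are $O_{r,\delta}(n)$ such sets. Hence the non-replaceable large edges have weight $O_{r,\delta}(n^{r-j+1}/N)\le\eps n$. So some color has at least $(\theta-\eps)n$ replaceable edges. Replace them one at a time. At each step choose an edge that avoids all the other current edges and whose color differs from those of the earlier replacements.
\end{proof}

For small edges we select clusters at random and apply Theorem~\ref{thm:kahn}. The selection rule is of a kind familiar from online contention resolution; see \cite{EFGT}.

\begin{lemma}\label{lem:small}
For all $r,\delta,\eps$ there are $\delta'\in(0,\delta)$ and $K$ with the following property. Let $\cF$ be the family of small edges containing no pair with weight in $[\delta',\delta)$, and suppose that $\cF$ has weight $\theta n$. If $N\ge Kn$, then there is a rainbow matching of size at least $(\theta/j-5\eps)n$.
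\end{lemma}

\begin{proof}
Implied constants in this proof depend on $r,\delta,\eps$, but not on $\delta'$ or $K$. Note that two vertices in different clusters of an edge of $\cF$ form a pair of weight less than $\delta'$.

Let $x(Q)$ be the weight of the edges of $\cF$ having $Q$ as a cluster, and let $\cQ$ be the family of sets $Q\subseteq W$ with $x(Q)>0$. Then $x$ is a fractional matching, $|\cQ|=O(n)$, and each member of $\cQ$ meets $O(1)$ others. Split $\cQ$ into $O(1)$ classes of pairwise disjoint sets, and process the classes in order. A set $Q$ is \emph{free} if it meets no previously selected set. Using an independent random variable attached to $Q$, select a free $Q$ with probability
\[
\frac{x(Q)}{j\Pr[Q\text{ is free}]}.
\]
This is well defined. Indeed, by induction every earlier $Q'$ is selected with probability $x(Q')/j$, so $Q$ fails to be free with probability at most $|Q|(1-x(Q))/j\le1-x(Q)$. Singletons outside $W$ are always selected.

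The selected sets are pairwise disjoint. Since there are $O(1)$ classes, there is $\rho=O(1)$ such that the selections of two sets at distance more than $\rho$ in $H$ are determined by disjoint sets of variables. Let $q(Q)$ be the probability that $Q$ is selected. Put $\xi(Q)=1/q(Q)$ if $Q$ is selected and $\xi(Q)=0$ otherwise.

Choose $\gamma=\Omega(1)$ with $\gamma|\cQ|\le\eps n$. Discard the edges of $\cF$ having a cluster $Q\in\cQ$ with $x(Q)<\gamma$. Also discard those having two vertices in different clusters at distance at most $\rho$ in $H$; these have weight $O(\delta'n)$. For small $\delta'$, the remaining family $\cF'$ has weight at least $(\theta-2\eps)n$. For each $e\in\cF'$, the variables $\xi(Q)$ of its clusters are independent, have mean $1$, and are $O(1)$. Put
\[
y(e)=\frac1{jN}\prod_{Q\text{ a cluster of }e}\xi(Q),
\qquad\text{so that}\qquad \E\sum_{e\in\cF'}y(e)\ge\frac{(\theta-2\eps)n}{j}.
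\]
Form an auxiliary hypergraph whose vertices are the selected sets and the colors. Each $e\in\cF'$ with $y(e)>0$ gives an edge consisting of its clusters and its color. Matchings in this hypergraph are rainbow matchings in the original one.

The load of a selected cluster $Q$ is
\[
Z_Q=\frac1{jNq(Q)}\sum_{e}\ \prod_{Q'\ne Q}\xi(Q'),
\]
where $e$ runs over the edges of $\cF'$ with cluster $Q$, and $Q'$ over the other clusters of $e$. Define $Z_Q$ by this formula whether or not $Q$ is selected. Then $\E Z_Q\le x(Q)/(jq(Q))\le1$. The terms of $e$ and $e'$ are independent unless $e'\setminus Q$ contains one of the $O(1)$ vertices within distance $\rho$ of $e\setminus Q$. For fixed $e$, such edges $e'$ have weight $O(\delta')$. Hence $\operatorname{Var}Z_Q=O(\delta'x(Q))$. As $\sum_Qx(Q)\le rn$, for small $\delta'$ we get
\[
\E\sum_Q\max(Z_Q-1-\eps,0)\le\frac1\eps\sum_Q\operatorname{Var}Z_Q\le\eps n.
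\]
So for some outcome we can decrease $y$ until every cluster has load at most $1+\eps$, while keeping total weight at least $(\theta/j-3\eps)n$. Each color has load $O(n/N)=O(1/K)$, and the edges containing two given clusters have total $y$-weight $O(\delta')$. For small $\delta'$ and large $K$, Theorem~\ref{thm:kahn} applies to $y/(1+\eps)$ and gives the required matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\delta_0=1/2$, and let $\delta_{i+1}$ be the number $\delta'$ that Lemma~\ref{lem:small} assigns to $\delta_i$. An edge contains fewer than $r^2$ pairs. So for some $i\le r^2/\eps$, the edges containing a pair with weight in $[\delta_{i+1},\delta_i)$ have weight at most $\eps n$. Take $\delta=\delta_i$, with $K$ large enough for every possible $i$. If the large edges have weight $\theta n$, the two lemmas give a rainbow matching of size at least
\[
\max\left(\theta-\eps,\ \frac{1-\theta-\eps}{j}-5\eps\right)n\ge\left(\frac1{j+1}-6\eps\right)n.
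\]
Replacing $\eps$ by $\eps/6$ completes the proof.
\end{proof}

\section{Rigid systems of matchings}\label{sec:rigid}

A \emph{system} has a set of colors and a set of $n$ \emph{slots}. It assigns to each pair $(c,\omega)$ of a color and a slot an edge of an $r$-partite $r$-graph, in such a way that the $n$ edges of each color are pairwise disjoint. We call $n$ the \emph{size} and $r$ the \emph{uniformity}. A \emph{packing} is a set of pairs whose edges are pairwise disjoint. The system is \emph{$(J,\eps)$-rigid} if in every packing all but at most $\eps n$ pairs have their colors in a set of at most $J$ colors.

Let $\Rig(r,N,J,\eps,n_0)$ be the statement that for every $n\ge n_0$ there is a $(J,\eps)$-rigid system with uniformity $r$, $N$ colors and size $n$. The goal of this section is to obtain exponentially many colors in $B$, size $B^{O(B)}$, and uniformity only $O(1/\eps)$.

\begin{lemma}\label{lem:rigid}
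There is an absolute constant $C_1$ such that for every $0<\eps<1$ there are integers $r_0\le C_1/\eps$, $J$ and $K$ for which $\Rig(r_0,2^B,J,\eps,B^{KB})$ holds for all integers $B\ge2$.
\end{lemma}

The proof follows the scheme of proof composition introduced by Arora and Safra~\cite{AS}. Each rigid system is used to enforce consistency inside the next one.

We need some simple operations. The \emph{join} of systems with the same colors and slots is obtained by placing them on disjoint vertex sets and taking the union of the edges assigned to each pair. Uniformities add, and a packing of the join is a packing of each constituent. The \emph{slot system} has uniformity $1$ and assigns the vertex $\omega$ to $(c,\omega)$. After joining with it, a packing uses each slot at most once. We may always delete colors, or increase the uniformity by adding new vertices of degree one. Finally, deleting at most half of the slots turns a $(J,\eps)$-rigid system into a $(J,2\eps)$-rigid one.

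\begin{obs}\label{obs:check}
Assume $\Rig(r,N,J,\eps,n_0)$. Suppose that each of $n$ slots $\omega$ has an \emph{address} $a(\omega)$, and that every address belongs to at least $n_0$ slots. Suppose also that each color $c$ gives an \emph{answer} $b(c,a)\in[N]$ at each address $a$. Then there is a system of uniformity $r$ on these colors and slots with the following property. For every packing there are lists $L(a)$ of size at most $J$ such that $b(c,a(\omega))\in L(a(\omega))$ for all but at most $\eps n$ of its pairs $(c,\omega)$.
\end{obs}

\begin{proof}
For each address take a separate rigid system on the slots with that address. Assign to $(c,\omega)$ the edge of color $b(c,a(\omega))$ and slot $\omega$ in that system.
\end{proof}

We call this system a \emph{check}.

Our starting point uses lines in affine planes. Gadgets of this kind appear in the hardness results for set packing of Lee, Svensson and Thiery~\cite{LST}. Taking the number of labels to be a large power of the degree, as we do, is also a feature of \cite{Set}.

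\begin{lemma}\label{lem:base}
For every prime $g$ we have $\Rig(82g,\,g^{41},\,66g^2,\,8/g,\,g)$.
\end{lemma}

\begin{proof}
Put $\beta=1/(33g^2)$. Take the union of $g$ independent uniformly random perfect matchings between two sets of $v$ nodes, and label the matchings by $\F_g$. The probability that some $k\le\beta v$ nodes span at least $2k$ edges is at most
\[
\sum_{1\le k\le\beta v}\binom{2v}{k}\binom{gk}{2k}\Big(\frac kv\Big)^{2k}
\le\sum_{1\le k\le\beta v}\Big(\frac{e^3g^2k}{2v}\Big)^k\le\sum_{k\ge1}3^{-k}<1.
\]
Fix an outcome in which this does not happen. Its $n=gv$ edges are the slots, and the colors are the vectors of $\F_g^{41}$. To a color $c$ and a slot with label $a$, assign the set of all vertices
\[
(z,h,u,a+c_hu),\qquad z\text{ an end of the slot},\quad h\in[41],\quad u\in\F_g.
\]
The parts are indexed by $h$, $u$ and the side containing $z$, so the uniformity is $82g$. Edges of the same color are disjoint. Two edges of different colors intersect whenever their slots share a node, since lines with different slopes meet.

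In a packing, therefore, different colors touch disjoint sets of nodes. At most $2/\beta=66g^2$ colors touch more than $\beta v$ nodes. The other colors together occupy at most $4v=4n/g$ slots. This gives $(66g^2,4/g)$-rigid systems whose size is any multiple of $g$, and deleting slots gives all sizes $n\ge g$.
\end{proof}

Next we force a packing to agree with a few linear functions. The argument is a list version of the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}, analyzed by Fourier methods as in \cite{Has}. For Lemmas~\ref{lem:decode} and~\ref{lem:amplify} we assume that
\begin{equation}\label{eq:hyp}
\Rig(r,P,J,\eps,n_0)\text{ holds},\quad J\ge1,\quad 0<\eps<1,\quad P\ge(10J/\eps)^{10}\text{ is prime}.
\end{equation}

\begin{lemma}\label{lem:decode}
Let $V=\F_P^D$ and let $I$ be a set with $|I|\ge n_0$. Take $V$ as the set of colors. As slots take the $n$ tuples $(x_1,x_2,x_3,\lambda_1,\lambda_2,\lambda_3,\iota)$ with
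\[
x_i\in V,\quad\lambda_i\in\F_P\setminus\{0\},\quad\iota\in I,\quad \lambda_1x_1+\lambda_2x_2+\lambda_3x_3=0.
\]
There is a system of uniformity $3r+1$ with the following property. Every packing uses each slot at most once, and has a set $\Lambda\subseteq V$ of size at most $6J^3/\eps$ such that, for all but at most $7\eps n$ of its pairs, some $\sigma\in\Lambda$ satisfies $\sigma\cdot x_1=c\cdot x_1$ and $\sigma\cdot x_2=c\cdot x_2$.
\end{lemma}

\begin{proof}
Join the slot system with three checks, where the $i$th check has address $x_i$ and answer $c\cdot x_i$. Given a packing, let $L_i(x)\subseteq\F_P$ be the resulting lists. Put $\tau=\eps/J^2$, and let $\Lambda_i$ consist of the $\sigma\in V$ with $\Pr_x[\sigma\cdot x\in L_i(x)]\ge\tau$.

Distinct vectors have equal dot products with a random $x$ with probability $1/P$. If $\Lambda_i$ contained $k=\lceil2J/\tau\rceil$ vectors, the average of $|L_i(x)|$ would be at least $k\tau-k^2/P>J$. Hence $|\Lambda_i|\le2J^3/\eps$. Let $\Lambda=\Lambda_1\cup\Lambda_2\cup\Lambda_3$ and
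\[
L_i'(x)=L_i(x)\setminus\{\sigma\cdot x:\sigma\in\Lambda_i\}.
\]
Every $\sigma\in V$ now satisfies $\Pr_x[\sigma\cdot x\in L_i'(x)]<\tau$.

Put $(A_1,A_2,A_3)=(L_1',L_2,L_3)$. Let $T$ be the average, over all slots, of the number of triples $a_i\in A_i(x_i)$ with $\sum_i\lambda_ia_i=0$. Write $\chi(z)=e^{2\pi\sqrt{-1}z/P}$, and for $\lambda\ne0$ define
\[
\varphi_{i,\lambda}(\sigma)=\E_x\sum_{a\in A_i(x)}\chi\big(\lambda(a-\sigma\cdot x)\big),
\qquad \varphi_i=\E_{\lambda\ne0}\,\varphi_{i,\lambda}.
\]
By Parseval's identity and convexity, $\sum_\sigma|\varphi_i(\sigma)|^2\le J^2$. Averaging over $\lambda$ first shows that $|\varphi_1(\sigma)|\le\tau+J/(P-1)$. Now
\[
T=\frac1P\sum_{z\in\F_P}\E\prod_{i=1}^3\sum_{a\in A_i(x_i)}\chi(z\lambda_ia).
\]
The term $z=0$ contributes at most $J^3/P$. For $z\ne0$, multiplying all the $\lambda_i$ by $z$ permutes the slots, so we may take $z=1$. Substitute
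\[
\sum_{a\in A_i(x)}\chi(\lambda a)=\sum_\sigma\varphi_{i,\lambda}(\sigma)\chi(\sigma\cdot\lambda x).
\]
For fixed $\lambda_i$, the vectors $\lambda_ix_i$ form a uniformly random triple with sum zero. So the expectation equals $\sum_\sigma\varphi_1(\sigma)\varphi_2(\sigma)\varphi_3(\sigma)$. By the Cauchy--Schwarz inequality,
\[
T\le\frac{J^3}P+\Big(\tau+\frac J{P-1}\Big)J^2\le\eps+\frac{3J^3}P.
\]
The same bound holds with the primed list in the second or third position.

The three answers of any pair satisfy $\sum_i\lambda_i(c\cdot x_i)=0$, and each slot is used at most once. So all but $(6\eps+9J^3/P)n$ pairs of the packing have $c\cdot x_i=\sigma_i\cdot x_i$ for some $\sigma_i\in\Lambda_i$, $i=1,2,3$. For such a pair,
\[
\lambda_1(\sigma_1-\sigma_3)\cdot x_1+\lambda_2(\sigma_2-\sigma_3)\cdot x_2=0.
\]
If the $\sigma_i$ are not all equal, this holds for a $1/P$ fraction of the slots. Since $(9J^3+|\Lambda|^3)/P\le\eps$, the lemma follows.
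\end{proof}

We say that $\cC\subseteq\F_P^D$ has a \emph{test of error $\beta$}, indexed by a finite set $\Omega$, if there are vectors $u_1(\omega),u_2(\omega),u_3(\omega)$ for $\omega\in\Omega$, and $u(c)$ for $c\in\cC$, such that the following hold.
\begin{itemize}
\item[(i)] For each $\sigma\notin\cC$, at most $\beta|\Omega|$ indices $\omega$ admit a vector $c\in\cC$ with $c\cdot u_h(\omega)=\sigma\cdot u_h(\omega)$ for $h=1,2,3$.
\item[(ii)] If $\sigma,c\in\cC$ are distinct, then $\sigma\cdot u(c)\ne c\cdot u(c)$.
\end{itemize}

\begin{lemma}\label{lem:amplify}
If $\cC\subseteq\F_P^D$ has a test of error at most $(\eps/10J)^3$, indexed by $\Omega$, then
\[
\Rig\big(20r,\ |\cC|,\ 30J^3/\eps,\ 74\eps,\ P^{2D+3}|\Omega|n_0\big)
\]
holds.
\end{lemma}

\begin{proof}
Take the system of Lemma~\ref{lem:decode} with $I=\Omega\times[m]$, where $m\ge n_0$, and keep only the colors in $\cC$. Consider a pair with color $c$ whose slot has index $\omega\in\Omega$. Put $u_0=0$, $u_h=u_h(\omega)$ for $h=1,2,3$, and $u_4=u(c)$.

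We join five copies of this system, numbered $0,\dots,4$. In copy $h$ the pair receives the edge of color $c$ at the slot obtained by replacing $x_1$ with $x_1+u_h$ and adjusting $x_3$. For fixed $c$ this permutes the slots, so the result is a system. Its uniformity is $5(3r+1)\le20r$.

Given a packing, let $\Lambda$ be the union of the five sets from Lemma~\ref{lem:decode}. Then $|\Lambda|\le30J^3/\eps$. For all but $35\eps n$ pairs there are $\sigma_0,\dots,\sigma_4\in\Lambda$ with
\[
\sigma_h\cdot(x_1+u_h)=c\cdot(x_1+u_h),\qquad\sigma_h\cdot x_2=c\cdot x_2\qquad(0\le h\le4).
\]
Discard the slots at which two members of $\Lambda$ have the same dot product with $x_2$. There are at most $|\Lambda|^2n/P\le\eps n$ of them. Also discard the slots whose index $\omega$ is counted in (i) for some $\sigma\in\Lambda\setminus\cC$. There are at most $|\Lambda|(\eps/10J)^3n\le\eps n$ of these.

For each remaining pair all the $\sigma_h$ are equal to one vector $\sigma$, and subtraction gives $\sigma\cdot u_h=c\cdot u_h$ for $h=1,\dots,4$. By (i) we have $\sigma\in\cC$, and then $c=\sigma\in\Lambda$ by (ii). So the system is $(30J^3/\eps,37\eps)$-rigid. Varying $m$ and deleting at most half of the slots gives all the required sizes.
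\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Choose a prime $g=O(1/\eps)$ with $g\ge8\cdot74^2/\eps$. We apply Lemma~\ref{lem:amplify} twice.

First take a prime $P_1$ between $g^{40}$ and $g^{41}$. By Lemma~\ref{lem:base}, \eqref{eq:hyp} holds with $P=P_1$, $J=66g^2$ and error $8/g$. For any $N$, let $\cC\subseteq\F_{P_1}^N$ consist of $0$ and the $N$ unit vectors. Let $\Omega$ be the set of pairs $(u,v)$ of vectors, and use the three vectors $u$, $v$ and their coordinatewise product $u\circ v$. The bilinear form
\[
(\sigma\cdot u)(\sigma\cdot v)-\sigma\cdot(u\circ v)
\]
is identically zero exactly when $\sigma\in\cC$. A nonzero bilinear form vanishes on at most a $2/P_1$ fraction of $\Omega$, which gives (i). For (ii), take $u(c)=c$ if $c\ne0$, and $u(0)=(1,\dots,1)$. Hence, for some $J_1$ depending only on $g$, and with $\eps_1=592/g$,
\begin{equation}\label{eq:level1}
\Rig\big(1640g,\,N,\,J_1,\,\eps_1,\,gP_1^{4N+3}\big)\quad\text{holds for every }N.
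\end{equation}

The second test is a divisibility check in the style of \cite{GGPR}. Put $K_1=2(10J_1/\eps_1)^{10}$ and choose a prime $P$ between $K_1B$ and $2K_1B$. Then \eqref{eq:hyp} follows from \eqref{eq:level1} with $N=P$. Identify $\F_P^{2B}$ with the pairs $(p,q)$ of polynomials of degree less than $B$. Put $Z(X)=\prod_{i=1}^B(X-i)$ and
\[
\cC=\{(p,q):p^2-p=Zq\}.
\]
Members of $\cC$ correspond bijectively to the vectors $(p(1),\dots,p(B))\in\{0,1\}^B$, so $|\cC|=2^B$.

Take $\Omega=\F_P$. The values $p(\omega)$ and $q(\omega)$ are linear functions of $(p,q)$, and we use the vectors representing them, with $u_3=0$. If $(p,q)\notin\cC$, then $p^2-p-Zq$ has fewer than $2B$ roots. So (i) holds with error $2B/P\le(\eps_1/10J_1)^3$. For $c=(p,q)\in\cC$, let $u(c)$ represent the linear function
\[
(p',q')\longmapsto\sum_{i=1}^B(2p(i)-1)p'(i).
\]
Its value at $c$ minus its value at another member of $\cC$ is the Hamming distance between the corresponding $0/1$ vectors. This is nonzero modulo $P$, so (ii) holds.

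Lemma~\ref{lem:amplify} now gives uniformity $32800g=O(1/\eps)$ and error $74\eps_1\le\eps$. The number of listed colors depends only on $\eps$, and all sizes from $gP^{4B+4}P_1^{4P+3}=B^{O_\eps(B)}$ on are available.
\end{proof}

\section{Lower bound for the $r$-partite case}\label{sec:lower}

Theorem~\ref{thm:lower} follows from the next statement.

\begin{lemma}\label{lem:top}
Let $0<\eps<1$, let $r_0$ be given by Lemma~\ref{lem:rigid}, and let $\ell\ge1$ be an integer. For all sufficiently large $n$ there is a system of uniformity $\ell+2r_0+1$ and size $n$ that has at least $n^{\ell-1}$ colors and no rainbow matching of size $8\eps n$ or more.
\end{lemma}

Indeed, if $j$ is larger than a suitable absolute constant, take $\eps=4C_1/j$ and $\ell=r-j+1$. Then $\ell+2r_0+1\le r$. For bounded $j$, Theorem~\ref{thm:lower} is trivial once $C_0\ge j$.

In the construction a color is a sequence of points on a sphere, and it acts by translation modulo $M$. Spheres are used here for the same reason as in Behrend's construction~\cite{Beh}. Translations are used in a related way to build induced matchings in \cite{FLN}; see also \cite{AMS}. We use rigid systems to check the carries in the modular addition. If two translations have the same carries, convexity makes one of them fall behind the other in a fixed linear statistic. In a large matching this can happen only rarely.

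\medskip\noindent{\bf The construction.}
Fix $\eps$ and $\ell$, and let $J,K$ be as in Lemma~\ref{lem:rigid}. Asymptotic notation refers to $d\to\infty$, with constants depending on $\eps$ and $\ell$. Put
\[
b=3\ell,\quad L=\lceil(\log d)^2\rceil,\quad m=L^b,\quad M=L^{b+1},\quad s=M^8,\quad
B=\Big\lceil\frac{\ell bd}{\eps L}\Big\rceil .
\]
By pigeonhole there is a set $S\subseteq\{0,\dots,m-1\}^b$ of at least $m^{b-2}/b$ vectors of equal Euclidean length. Let $\Gamma=S^\ell$. The colors are the words $c=(c_1,\dots,c_d)\in\Gamma^d$, where $c_i=(c_i^1,\dots,c_i^\ell)$.

Let $X=(\{0,\dots,M-1\}^b)^d$. For $x\in X$ and $k\in[\ell]$, let $x\oplus c^k\in X$ have $i$th entry $x_i+c_i^k$, reduced modulo $M$. For $\gamma\in\Gamma$, the \emph{carry} $\kappa(\gamma,x_i)\in\{0,1\}^{b\ell}$ records which coordinates of $x_i+\gamma^1,\dots,x_i+\gamma^\ell$ are at least $M$.

Call $x$ \emph{ordinary} if at most $bd/(\eps L)$ of its $bd$ coordinates are at least $M-m$. Since $m/M=1/L$, Markov's inequality shows that all but at most an $\eps$ fraction of $X$ is ordinary. For an ordinary $x$, the sequence $(\kappa(c_i,x_i))_{i\in[d]}$ takes at most $2^B$ values as $c$ varies. Also $|\Gamma|^s\le2^B$ for large $d$.

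For any $h\ge B^{KB}$, take as slots the triples
\[
(x,A,a)\in X\times[d]^s\times[h],\qquad A=(i_1,\dots,i_s).
\]
Join the following systems, using Lemma~\ref{lem:rigid} and Observation~\ref{obs:check} for the checks:
\begin{itemize}
\item the slot system;
\item the check with address $x$ and answer $(\kappa(c_i,x_i))_{i\in[d]}$, with a constant answer when $x$ is not ordinary;
\item the check with address $A$ and answer $(c_{i_1},\dots,c_{i_s})$;
\item for each $k\in[\ell]$, the system of uniformity $1$ that assigns the vertex $(x\oplus c^k,A,a)$.
\end{itemize}
The resulting system has uniformity $\ell+2r_0+1$ and size $n'=M^{bd}d^sh$.

\begin{lemma}\label{lem:norainbow}
For large $d$ and every $h\ge B^{KB}$, each packing with distinct colors has fewer than $4\eps n'$ pairs.
\end{lemma}

\begin{proof}
Suppose otherwise. Discard the pairs whose $x$ is not ordinary, and those whose answer is missing from its list in one of the two checks. At least $\eps n'$ pairs remain. Order every list, and classify these pairs by the positions of their two answers in the lists. With $p=\eps/J^2$, we get a packing $\cM$ of size at least $pn'$, and functions $\phi_i(x)$ and $\psi_u(A)$, such that every pair of $\cM$ satisfies
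\begin{equation}\label{eq:answers}
\kappa(c_i,x_i)=\phi_i(x)\quad(i\in[d]),\qquad c_{i_u}=\psi_u(A)\quad(u\in[s]).
\end{equation}
Extend the $\phi_i$ arbitrarily to all of $X$. Say that $\gamma\in\Gamma$ \emph{fits} $x$ at $i$ if $\kappa(\gamma,x_i)=\phi_i(x)$. Let $\cM_A$ consist of the pairs of $\cM$ with a given $A$, and put $p_A=|\cM_A|/(M^{bd}h)$ and $\theta=M^{-3}$.

We first find one word that explains almost all the carries in some $\cM_A$. This step is similar to the local agreement argument for direct products in \cite{IKW}.

\begin{claim}\label{claim:word}
There are $A$ and $w\in\Gamma^d$ with $p_A\ge p/2$ such that, for a uniformly random pair of $\cM_A$, the number $U$ of indices $i$ at which $w_i$ does not fit $x$ satisfies $\E U\le5\theta d$.
\end{claim}

\begin{proof}
Put $q=M^4$. Say that $x^1,\dots,x^q\in X$ \emph{clash} at $i$ if no $\gamma$ fits all of them at $i$. Let $\beta_A$ be the probability that the points $x$ of $q$ independent uniform pairs of $\cM_A$ clash at more than $\theta d$ indices, with $\beta_A=0$ if $\cM_A$ is empty.

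Choose $A$ and $(x^1,a^1),\dots,(x^q,a^q)$ uniformly and independently. The probability that all the slots $(x^v,A,a^v)$ are used by $\cM$ is $\E_Ap_A^q\ge p^q$. When this happens, \eqref{eq:answers} shows that $\psi_u(A)$ fits every $x^v$ at $i_u$. So no entry of $A$ is a clashing index. The set of clashing indices is independent of $A$, and therefore
\[
\E_A\,p_A^q\beta_A\le(1-\theta)^s\le e^{-M^5}\le\theta p^q/2.
\]
Hence some $A$ has $p_A^q(1-\beta_A/\theta)\ge p^q/2$. For this $A$ we have $p_A\ge p/2$ and $\beta_A\le\theta$. So $q$ random pairs of $\cM_A$ clash at no more than $2\theta d$ indices in expectation.

Call $i$ \emph{bad} if every $\gamma$ fits a random $x$ from $\cM_A$ at $i$ with probability less than $1-\theta$. A bad index is a clashing index with probability at least
\[
1-|\Gamma|(1-\theta)^q\ge1-M^{b\ell}e^{-M}\ge1/2.
\]
So at most $4\theta d$ indices are bad. At every other index choose $w_i$ that fits with probability at least $1-\theta$, and at bad indices choose $w_i$ arbitrarily.
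\end{proof}

Fix these $A$ and $w$, and take a uniformly random pair of $\cM_A$, with color $c$ and slot $(x,A,a)$. For $k\in[\ell]$ and $y\in X$, put
\[
\Phi_k(y)=\sum_{i=1}^dw_i^k\cdot y_i,
\qquad\text{and let}\qquad
\Delta=\sum_{k=1}^\ell\big(\Phi_k(x\oplus w^k)-\Phi_k(x\oplus c^k)\big).
\]
We estimate $\E\Delta$ in two ways.

The pairs of $\cM_A$ have distinct slots, and they have distinct vertices $(x\oplus c^k,A,a)$. So each of $x\oplus w^k$ and $x\oplus c^k$ takes any given value with probability at most $(2/p)|X|^{-1}$. For a uniform $y\in X$, the variable $\Phi_k(y)$ is a sum of $bd$ independent terms in $[0,M^2]$, and its standard deviation is at most $M^2\sqrt{bd}$. Thus both $\E\Phi_k(x\oplus w^k)$ and $\E\Phi_k(x\oplus c^k)$ are within $(2/p)M^2\sqrt{bd}$ of the mean of $\Phi_k(y)$. As $M$ is polylogarithmic in $d$, this gives $\E\Delta=o(d)$.

On the other hand, if $w_i$ fits $x$ at $i$, then $w_i$ and $c_i$ have the same carry. Since all vectors of $S$ have equal length, the contribution of $i$ to $\Delta$ is
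\[
\sum_{k=1}^\ell w_i^k\cdot(w_i^k-c_i^k)=\frac12\sum_{k=1}^\ell\|w_i^k-c_i^k\|^2.
\]
This is nonnegative, and at least $1/2$ if $c_i\ne w_i$. Each of the other $U$ indices contributes at least $-\ell bM^2$. So the Hamming distance between $c$ and $w$ is at most $2\Delta+(2\ell bM^2+1)U$. By Claim~\ref{claim:word}, its expectation is $o(d)+O(d/M)=o(d)$.

By Markov's inequality, at least $|\cM_A|/2\ge(p/4)M^{bd}$ pairs have a color within Hamming distance $o(d)$ of $w$. These colors are distinct. But there are at most $2^d|\Gamma|^{o(d)}=M^{o(d)}$ such colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
The smallest size in the construction is $n_d=M^{bd}d^sB^{KB}$. Since $B=O(d/\log^2d)$ and $s$ is polylogarithmic in $d$,
\[
\log n_d=(1+o(1))\,b(b+1)\,d\log L.
\]
Given a large $n$, take the largest $d$ with $n_d\le n$. Then $n<n_{d+1}=n_d^{1+o(1)}$. Choose $h$ so that $n\le n'<2n$, and keep $n$ of the slots. By Lemma~\ref{lem:norainbow}, every rainbow matching has fewer than $8\eps n$ edges. The number of colors is
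\[
|S|^{\ell d}\ge L^{(1+o(1))\ell b(b-2)d}=n^{\ell(b-2)/(b+1)+o(1)}.
\]
Since $\ell(b-2)/(b+1)=\ell-3\ell/(3\ell+1)>\ell-1$, this is at least $n^{\ell-1}$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:main} determines the loss in the exponent up to an absolute constant factor, but it does not determine the exponent itself. Most of our constant comes from the two applications of Lemma~\ref{lem:amplify}, which we did not try to optimize. It would be interesting to know whether the loss is $(c+o(1))\alpha$ for some constant $c$ when $\alpha$ is large and $r$ is much larger than $\alpha$.

In Lemma~\ref{lem:top} each additional vertex per edge raises the exponent by one. In Theorem~\ref{thm:upper} each additional vertex in a cluster lowers it by one. This suggests that the exponent moves in whole steps.

\begin{conjecture}
For every $r$ and all but finitely many $\alpha\ge1$, there is an integer $k$ such that $F^\alpha(r,t)=t^{k+o(1)}$.
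\end{conjecture}

Our construction needs large uniformity. The first case to consider next is $r=3$, where we do not know how the exponent passes from $3$ to $1$ as $\alpha$ goes from $1$ to $2$.

\end{document}
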